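\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\Large Sharp Second Law on the Event Horizon of
Lema\^{\i}tre-Tolman-Bondi and General Inhomogeneous Models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the event horizon of a Lema\^{\i}tre-Tolman-Bondi (LTB)
universe whose centre expands fast enough, and find how far the
generalized second law can fail on it. The horizon carries the
Bekenstein entropy $S_H$. Neither thermal equilibrium nor a bound on
density gradients is assumed. If the fluid has temperature at least
$T$ and the horizon at most $T$, the total entropy never falls by more
than $\dot S_H/2\pi T$. The instants after which it falls by more than
one unit occupy a time at most of order $(2\pi T)^{-1}\ln S_H$ in each
Hubble time. We prove bounds of this kind on smooth horizons without
any symmetry, for every temperature history. Regular LTB solutions
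show that the bounds are optimal, and that the pointwise law can fail
at every temperature.
\end{abstract}

\maketitle

\section{\normalsize\bf{Introduction}}

The generalized second law of thermodynamics (GSLT) was formulated for
black holes and later carried over to cosmological horizons [1]. Under
the null energy condition the area of a cosmological event horizon
does not decrease [2]. However, matter takes entropy across the
horizon, and whether the area makes up for this loss has been tested
mostly in FRW models [3]. For the LTB model, Chakraborty, Mazumder and
Biswas [4] obtained conditions for the GSLT by assuming a Clausius
relation and thermal equilibrium. They inferred the radius of the
event horizon from the density of holographic dark energy (HDE), and
left its geometrical determination open. Related studies are [5], and
the existence of the horizon remained undecided in [6].

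Without symmetry, the GSLT for a fluid follows from the entropy bounds
of Flanagan, Marolf and Wald, of Bousso, Flanagan and Marolf, and of
Strominger and Thompson [7]. These restrict the distribution of
entropy along light rays, for instance by the gradient condition
$|d(s_ak^a)/d\lambda|\le2\pi T_{ab}k^ak^b$, where $s^a$ is the entropy
current and $k^a$ the affine tangent. Wall's theorem [8] allows rapid
variations, but concerns quantum fields perturbing a stationary
horizon. Another approach replaces the area by a dynamical entropy
[9]. Non-perturbative second laws are now known for such entropies
[10,11] and for quasi-local horizons [12]. Those laws concern the
entropy of the horizon alone.

In this paper we keep the area entropy and the ordinary entropy of the
fluid, and drop the gradient condition. Theorem I determines the LTB
event horizon. Theorem II, the main result, bounds both the size and
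the duration of any violation of the GSLT, without symmetry or
perturbation theory. Theorem III shows that exact LTB solutions come
arbitrarily close to these bounds. Where the hypotheses of [7] hold
there is no violation at all, and our results give the optimal
replacement when they are not assumed.

\section{\normalsize\bf{Basic Equations and Event Horizon in LTB Model:}}

We put $c=\hbar=k_B=1$ and write the LTB metric as
\begin{equation}
ds^2=-dt^2+\frac{R'^2}{\Gamma^2}\,dr^2+R^2d\Omega_2^2,
\qquad \Gamma=\sqrt{1+f(r)} .
\end{equation}
The source is a comoving perfect fluid, and a cosmological constant,
if present, is included in $\rho$ and $p$. Then $p=p(t)$, and with
$F=R(\dot R^2-f)$ the Einstein equations are
\begin{equation}\label{ein}
8\pi G\rho=\frac{F'}{R^2R'},\qquad
2R\ddot R+\dot R^2+8\pi GpR^2=f .
\end{equation}
The Hubble parameter is given by $3H=\dot R'/R'+2\dot R/R$. We call
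the model regular if $R=r\,a(t,r)$ and $f=-r^2k(r)>-1$, with $a>0$ and
$k$ smooth for $r\ge0$, and if $R'>0$.

Incoming radial light rays obey
\begin{equation}\label{ray}
\frac{dr}{dt}=-\frac{\Gamma}{R'},\qquad
v\equiv\frac{dR}{dt}=\dot R-\Gamma .
\end{equation}
Their tangent $\xi=\partial_t-(\Gamma/R')\partial_r$ satisfies
$\xi^b\nabla_b\xi^a=\kappa\xi^a$ with $\kappa=\dot R'/R'$.\\

{\bf Theorem I. Let the model be regular for $t\ge t_0$. Suppose that
$a_0(t)=a(t,0)$ is non-decreasing and that
$\eta(t)=\int_t^\infty dt'/a_0(t')$ is finite. Then the central
observer has an event horizon. It is the unique solution $r_E(t)>0$ of
(\ref{ray}) that tends to zero as $t\to\infty$.}

{\it At late times $r_E$ is the uniform limit of the iteration
\begin{equation}\label{iter}
r^{(0)}=0,\qquad
r^{(n+1)}(t)=\int_t^\infty\frac{\Gamma}{R'}\big(t',r^{(n)}(t')\big)\,dt',
\end{equation}
and the area radius of the horizon is $R_E=a_0\eta\,[1+O(\eta)]$. If
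$\rho+p\ge0$, then $v=dR_E/dt\ge0$. The inequality is strict at time
$t$ if $\rho+p>0$ at some later point of the horizon.}\\

{\bf Proof:} Put $u=(a/a_0)^{3/2}$. By (\ref{ein}), $y=a^{3/2}$ obeys
$\ddot y=-6\pi Gpy-\frac34ky^{-1/3}$. The pressure therefore drops out
of the equation for $u$:
$$\partial_t(a_0^3\dot u)=\tfrac34a_0\left[k(0)u-k(r)u^{-1/3}\right].$$
Two integrations give
\begin{equation}\label{volt}
u(t,r)=u(t_0,r)+a_0^3(t_0)\dot u(t_0,r)\int_{t_0}^t\frac{dt'}{a_0^3}
+\frac34\int_{t_0}^t{\cal G}(t,t')\left[k(0)u-k(r)u^{-1/3}\right](t',r)\,dt',
\end{equation}
where
$$0\le{\cal G}(t,t')=a_0(t')\int_{t'}^t\frac{dt''}{a_0^3}
\le\frac{\eta(t')}{a_0(t')},\qquad
\int_{t_0}^\infty\frac{\eta}{a_0}\,dt'=\frac{\eta(t_0)^2}{2}.$$

The first two terms on the right of (\ref{volt}) are $1+O(r)$,
uniformly in $t$. As long as $|u-1|\le1/2$, the bracket is
$O(r+|u-1|)$, so Gronwall's inequality gives $|u-1|\le Cr$ with $C$
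independent of $t$. By continuity this holds for all $t\ge t_0$ on a
small interval $0\le r\le r_1$. Differentiating (\ref{volt}) once and
then twice in $r$ gives linear equations for $u'$ and $u''$. Their
sources are bounded and their kernels are $O(\eta/a_0)$, so $u'$ and
$u''$ are also uniformly bounded.

Now $R'=a_0\,\partial_r(ru^{2/3})$. After reducing $r_1$, the function
$\phi=a_0\Gamma/R'$ therefore satisfies
$$\phi(t,0)=1,\qquad \tfrac12\le\phi\le\tfrac32,\qquad |\phi'|\le C .$$
With $\eta$ as the variable, (\ref{ray}) reads $dr/d\eta=\phi$. On a
short interval of $\eta$ the map $r\mapsto\int_0^\eta\phi\,d\eta$ is a
contraction of the continuous functions with values in $[0,r_1]$. This
proves existence, uniqueness and the convergence of (\ref{iter}). It
also gives $r_E=\eta+O(\eta^2)$, and hence the formula for $R_E$. We
continue $r_E$ to the past by (\ref{ray}) for as long as it stays in
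the model.

An incoming ray that starts at $r<r_E(t)$ stays below $r_E$. It
reaches the centre in finite time, since otherwise it would be a
second solution tending to zero. On the other hand, every causal curve
has $dr/dt\ge-\Gamma/R'$, so one that starts at $r\ge r_E(t)$ keeps
$r\ge r_E>0$ for ever. Thus $r=r_E(t)$ is the event horizon.

Along the horizon,
$\kappa\,dt=d\ln(a_0/\phi)+(\phi'/\phi)\,dr$, so that
$\int\kappa\,dt=\ln a_0+O(1)$. An affine parameter has
$d\lambda/dt\propto\exp\int\kappa\,dt$, and so $\lambda\to\infty$. The
focusing equation is
$$\frac{d^2R_E}{d\lambda^2}
=-4\pi G(\rho+p)\left(\frac{dt}{d\lambda}\right)^2R_E .$$
For $\rho+p\ge0$, $R_E$ is a positive concave function on a half line.
Its slope is therefore non-negative, and is positive before any point
where $\rho+p>0$. $\square$

\section{\normalsize\bf{Thermodynamics on the Event Horizon:}}

We now drop spherical symmetry. Consider a solution of the Einstein
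equations with a time function $t$, obeying the null energy condition.
For $t_1\le t\le t_2$ let the event horizon be smooth, and let it
bound a compact region of each slice. Normalize its generator by
$\xi^a\nabla_at=1$. Define $\kappa$ by
$\xi^b\nabla_b\xi^a=\kappa\xi^a$, and let $\theta$ and $\sigma_{ab}$
be the expansion and shear of $\xi^a$. The total entropy is
$$S=S_H+S_I,\qquad S_H=\frac{A}{4G},$$
where $A$ is the area of the horizon and $S_I$ is the entropy of the
matter inside it. We assume $\dot S_H>0$. In the LTB model this holds,
by Theorem I, as long as matter with $\rho+p>0$ has still to cross the
horizon.

Let the entropy current satisfy $\nabla_as^a\ge0$. The heat flux
through the horizon is
$$\Phi(t)=\oint T_{ab}\xi^a\xi^b\,dA\ge0 .$$
By a temperature of the outgoing matter we mean any smooth $T(t)>0$
with $\oint(-s_a\xi^a)\,dA\le\Phi/T$. For a perfect fluid with
velocity $u^a$ and $s^a=su^a$, it is enough that
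$T\le(-u_a\xi^a)(\rho+p)/s$ on the horizon at time $t$. Here
$(\rho+p)/s$ is the usual temperature when the chemical potential
vanishes, and exceeds it when the chemical potential is positive.
Gauss' theorem gives
\begin{equation}\label{gauss}
\dot S\ge\dot S_H-\frac{\Phi}{T}.
\end{equation}

The Raychaudhuri equation
$d\theta/dt=\kappa\theta-\frac12\theta^2-\sigma_{ab}\sigma^{ab}
-8\pi GT_{ab}\xi^a\xi^b$, together with
$\ddot A=\oint(d\theta/dt+\theta^2)\,dA$, gives the exact first law
\begin{equation}\label{first}
\Phi=T_H\dot S_H-\frac{\ddot S_H}{2\pi},\qquad
T_H\equiv\frac{\oint\left(\kappa\theta+\frac12\theta^2
-\sigma_{ab}\sigma^{ab}\right)dA}{2\pi\oint\theta\,dA}.
\end{equation}
A balance law of this form goes back to Damour [13]. We call $T_H$ the
temperature of the horizon, and put $K(t)=2\pi\int_{t_1}^tT_H\,dt'$.

By a {\it thermal time} we mean a Lipschitz function $\tau(t)$ such
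that
\begin{equation}\label{adm}
\tau\ge\frac1{2\pi T},\qquad
\dot\tau+2\pi T_H\tau\le1\quad\mbox{almost everywhere}.
\end{equation}
If $T\ge T_0\ge T_H$ for a constant $T_0>0$, we may take
$\tau=1/2\pi T_0$. In general the second condition says that
$\tau e^K-\int_{t_1}^te^Kdt'$ is non-increasing. Hence a thermal time
always exists, and the smallest one is
\begin{equation}\label{tau}
\tau_*(t)=e^{-K(t)}\max_{t\le t'\le t_2}
\left[\frac{e^{K(t')}}{2\pi T(t')}-\int_t^{t'}e^{K(t'')}dt''\right].
\end{equation}

Finally, for $\epsilon\ge0$ let
$$B_\epsilon=\{t\in[t_1,t_2]:\ S(t')<S(t)-\epsilon
\ \mbox{for some}\ t'\in(t,t_2]\}.$$
The GSLT is the statement that $B_0$ is empty. At an instant outside
$B_0$, the total entropy is no larger than at {\it any} later instant
of the interval.\\

{\bf Theorem II. For every thermal time $\tau$, the size and the
duration of violations of the GSLT are bounded as follows.}

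{\it (a) The function $S-\tau\dot S_H$ is non-decreasing. In
particular, for $t_1\le t\le t'\le t_2$,
\begin{equation}\label{size}
S(t')\ge S(t)-\tau(t)\dot S_H(t).
\end{equation}

(b) The set $B_0$ satisfies
\begin{equation}\label{dur}
\int_{B_0}\frac{dt}{\tau}\le K(t_2)+\ln\frac{\dot S_H(t_1)}{\dot S_H(t_2)} .
\end{equation}

(c) For $\epsilon>0$, with $\ln_+=\max(\ln,0)$,
\begin{equation}\label{scr}
\int_{B_\epsilon}\frac{dt}{\tau}\le
\ln_+\left[\frac{\dot S_H(t_1)}{\epsilon}
\max_{[t_1,t_2]}\left(\tau e^K\right)\right].
\end{equation}}

{\bf Proof:} Write $g=\dot S_H$. Equations (\ref{gauss}),
(\ref{first}) and (\ref{adm}) give
\begin{equation}\label{basic}
\dot S\ge g-2\pi\tau\Phi,\qquad \dot g=2\pi T_Hg-2\pi\Phi .
\end{equation}
All functions differentiated below are Lipschitz, so inequalities
holding almost everywhere may be integrated.

(a) The flux cancels in the combination
$$\frac{d}{dt}(S-\tau g)\ge g\,(1-\dot\tau-2\pi T_H\tau)\ge0 .$$
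Since $\tau g>0$ at $t'$, inequality (\ref{size}) follows.

(b) Define
$$N=K-\ln\frac{g}{g(t_1)},\qquad
\psi=\int_{t_1}^t\frac{dt'}{\tau},\qquad U=e^{\psi-N},\qquad
w=\frac{\tau g}{U}=g(t_1)\,\tau e^{K-\psi}.$$
By (\ref{basic}) and (\ref{adm}),
$$\dot N=\frac{2\pi\Phi}{g}\ge0,\qquad
\dot S\ge\tau g(\dot\psi-\dot N)=w\dot U,\qquad
\frac{\dot w}{w}=\frac{\dot\tau+2\pi T_H\tau-1}{\tau}\le0 .$$
Suppose that $U\ge U(t)$ throughout $[t,t_2]$. For $t'>t$, integration
by parts gives
$$S(t')-S(t)\ge w(t')\,[U(t')-U(t)]
-\int_t^{t'}[U(t'')-U(t)]\,\dot w\,dt''\ge0 ,$$
so $t\notin B_0$. Apart from the point $t_1$, the set $B_0$ is thus
contained in
$${\cal O}=\{t\in(t_1,t_2):\ U(t')<U(t)\ \mbox{for some}\ t'\in(t,t_2]\}.$$
The rising sun lemma of Riesz [14] states that, for continuous $U$,
such a set is a disjoint union of open intervals $(\alpha_i,\beta_i)$
with $U(\beta_i)\le U(\alpha_i)$. On each of them
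$\psi(\beta_i)-\psi(\alpha_i)\le N(\beta_i)-N(\alpha_i)$. As $N$ is
non-decreasing and $N(t_1)=0$, summation gives
$\int_{\cal O}d\psi\le N(t_2)$. This is (\ref{dur}).

(c) If $\tau g<\epsilon$ throughout, $B_\epsilon$ is empty by (a).
Otherwise let $t_3$ be the last instant at which $\tau g\ge\epsilon$.
By (a), no $t>t_3$ lies in $B_\epsilon$. Let $t\le t_3$ lie outside
the set $B_0$ formed for the shorter interval $[t_1,t_3]$. Then
$S(t')\ge S(t)$ for $t\le t'\le t_3$. If $t_3<t'\le t_2$, then
$\tau g=\epsilon$ at $t_3$, and (a) gives
$$S(t')\ge S(t_3)-\epsilon\ge S(t)-\epsilon .$$
Hence $t\notin B_\epsilon$. Applying (b) on $[t_1,t_3]$ we get
$\int_{B_\epsilon}dt/\tau\le N(t_3)$, and
$g(t_3)\ge\epsilon/\tau(t_3)$ gives (\ref{scr}). $\square$\\

The combination $S_H-\tau\dot S_H$ in (a) has the form of the
dynamical entropies of [9,10], and $\int e^Kdt$ is an averaged version
of the dressing time of [10]. Here $\tau$ is fixed by the temperature
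of the matter, and (\ref{size})--(\ref{scr}) are statements about the
unmodified sum $A/4G+S_I$. We next apply them to the horizon of
Theorem I.\\

{\bf Case-$I$ : LTB universe filled with a perfect fluid with
$\rho+p>0$.}\\

This case includes quintessence and non-phantom HDE. Here
$\sigma_{ab}=0$, $\theta=2v/R_E$ and $-u_a\xi^a=1$. Since
$\dot R>\Gamma$ on the horizon,
\begin{equation}\label{TH}
\Phi=4\pi R_E^2(\rho+p),\qquad
2\pi T_H=\frac{\dot R'}{R'}+\frac{v}{R_E}
=3H-\frac{\dot R+\Gamma}{R_E}<3H .
\end{equation}
Thus Theorem II holds with $\tau=1/2\pi T_0$ under the local condition
$$\frac{\rho+p}{s}\ge T_0\ge\frac{3H}{2\pi}
\qquad\mbox{on the horizon}.$$
For adiabatic flow, $\dot S=(2\pi R_E/G)(v-2GsR_E)$. The pointwise law
$\dot S\ge0$ is then equivalent to $\dot R-\Gamma\ge2GsR_E$.

For comparison, ref. [4] gives the horizon and the fluid a common
positive temperature, and defines the horizon entropy through the heat
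$4\pi R^2(\rho+p)\dot R\,dt$. Take the enclosed energy to be $E=F/2G$,
with $V=4\pi R^3/3$. The heat in the Gibbs equation is then
$dE+p\,dV=4\pi R^2(\rho+p)R'dr$. On the horizon of Theorem I the two
heats add up to $4\pi R_E^2(\rho+p)\,v\,dt\ge0$. So that version of
the GSLT holds with no condition on radial derivatives.\\

{\bf Case-$II$ : LTB universe filled with dust and a cosmological
constant.}\\

Let $\Lambda=3/\ell^2$, and let the dust density $\rho_m$ be positive.
Suppose that the model is regular for $t>0$, and that $\dot a_0>0$ and
$a_0\to\infty$. Then $F=F_m(r)+R^3/\ell^2$ with $F_m\ge0$, and
$\dot a_0/a_0\to1/\ell$. Theorem I applies and shows that $R_E$
increases to $\ell$. Hence $S_H\le S_{dS}=\pi\ell^2/G$. We take
$S_{dS}\ge1$.

Both $h=\dot R/R$ and $h=H$ satisfy $\dot h\le\ell^{-2}-h^2$ on each
shell. For the first this follows from $\ddot R=R/\ell^2-F_m/2R^2$,
and for the second from the Raychaudhuri equation of the dust. By
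comparison with the solution of $\dot h=\ell^{-2}-h^2$ that diverges
at $t=0$, both are at most
$$H_1=\ell^{-1}\coth(t_1/\ell)$$
for $t\ge t_1>0$. It follows that $K\le3H_1(t_2-t_1)$ and
$\dot S_H=2S_Hv/R_E\le2H_1S_{dS}$. If $\rho_m/s\ge T_0\ge3H_1/2\pi$,
then (\ref{scr}) with $\epsilon=1$ bounds the total length of $B_1$:
\begin{equation}\label{univ}
|B_1|\le\frac{\ln S_{dS}+3H_1(t_2-t_1)}{2\pi T_0}.
\end{equation}

No free function of the LTB solution appears in this bound. The term
$\ln S_{dS}/2\pi T_0$ has the form of a scrambling time [15], taken at
the temperature of the matter. For $S_{dS}\sim10^{122}$, $T_0=1\,$K
and an interval of one Hubble time, the right side of (\ref{univ}) is
less than a nanosecond.

\section{\normalsize\bf{Optimality of the Bounds:}}

In this section $\ell=1$.\\

{\bf Theorem III. The pointwise GSLT can fail at every temperature,
and the bounds of Theorem II are optimal.}

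{\it Fix $0<t_1<t_2$. Consider the models of Case-II with adiabatic
flow and a simultaneous big bang at $t=0$, and let $T=\rho_m/s$ on the
horizon.

(i) For every constant $T_0>0$ there is such a model with $T=T_0$ and
$\dot S<0$ throughout $[t_1,t_2]$.

(ii) For every smooth $T(t)>0$ there are such models in which
$[S(t_1)-S(t_2)]/[\tau_*(t_1)\dot S_H(t_1)]$ is arbitrarily close
to $1$.

(iii) Let $T=T_0>\coth t_1/2\pi$ and $\tau=1/2\pi T_0$. The ratio of
the two sides of (\ref{dur}) can be arbitrarily close to $1$. The same
is true of (\ref{scr}) for large $t_2$ and suitable $\epsilon$.}\\

{\bf Proof:} We first construct models with a prescribed horizon
history. Let $b(t)$ be any smooth positive function on $[t_1,t_2]$
with $b(t_1)=1$ and $\dot b<0$. Extend it smoothly to $t>0$ so that
$\dot b<0$, $b\to0$, and $\dot b$ is a constant multiple of
$\sinh^{-4}t$ for large $t$. Define $M(r)$ and $\delta_0(t)$ by
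\begin{equation}\label{M}
M\!\left(\frac1{\sinh t}\right)=-2\int_t^\infty\dot b\,\cosh t'\,dt',
\qquad \delta_0=\int_t^\infty b\,\sinh t'\,dt' .
\end{equation}
At $r=1/\sinh t$ we have $M'=-2\dot b\sinh^2t>0$, and $M$ is a
multiple of $r^3$ near $r=0$. Integration by parts gives
$M=2b\cosh t+2\delta_0$. Hence $0\le\delta_0\le M/2$ and
\begin{equation}\label{d0}
\dot\delta_0=-b\sinh t
=\frac{2\delta_0-M(1/\sinh t)}{2\coth t}.
\end{equation}

For $\mu>0$ take $f=r^2$ and $F_m=\mu M$, and define $R(t,r)$ by
$$t=\int_0^R\frac{dx}{W(x,r)},\qquad
W=\sqrt{\frac{\mu M}{x}+r^2+x^2}\,.$$
Then $\dot R=W(R,r)$ and
$$R'=\frac{W(R,r)}2\int_0^R\left(\frac{\mu M'}{x}+2r\right)
\frac{dx}{W^3}>0 .$$
Near the centre this is an open FRW solution, so the model belongs to
Case-II. The last integrand is bounded by $M'/(rM)+2/r^2$ for all
$\mu$. Letting $\mu\to0$ in these formulae, and in the $r$-derivative
of $\dot R=W(R,r)$, we obtain
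\begin{equation}\label{conv}
R\to r\sinh t,\quad \dot R\to r\cosh t,\quad
R'\to\sinh t,\quad \dot R'\to\cosh t,
\end{equation}
locally uniformly for $t,r>0$.

Next we locate the horizon. Fix $r_*>1/\sinh t_1$. For small $\mu$ and
all $t\ge t_1$ we have $R(t,r_*)>1\ge R_E$. So the horizon extends
back to $t_1$, with $r_E<r_*$. The inequality $v\ge0$ reads
$R_E(1-R_E^2)\le\mu M(r_E)$. Since $R_E\to1$ as $t\to\infty$,
continuity gives $R_E>1/2$ once $\mu M(r_*)<3/8$. Therefore
$$\delta\equiv\frac{1-R_E}{\mu}\quad\mbox{satisfies}\quad
0\le\delta\le2M(r_E).$$
With (\ref{conv}) this shows that $R_E\to1$ and $r_E\to1/\sinh t$ as
$\mu\to0$, locally uniformly for $t\ge t_1$.

From $v=(\dot R^2-\Gamma^2)/(\dot R+\Gamma)$ we get the exact equation
\begin{equation}\label{d}
\dot\delta=-\frac v\mu
=\frac{(1+R_E)\,\delta-M(r_E)/R_E}{\dot R+\Gamma}.
\end{equation}
We read it as a linear equation for $\delta$. Its coefficients
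converge locally uniformly to those of (\ref{d0}). The coefficient of
$\delta$ is positive, so differences of solutions do not grow towards
the past. Integrating backwards from any $t_4>t_2$ gives
$$\limsup_{\mu\to0}\ \max_{[t_1,t_2]}|\delta-\delta_0|
\le2M(1/\sinh t_4),$$
and the right side vanishes as $t_4\to\infty$. So
$\delta\to\delta_0$, and (\ref{d}) gives $v/\mu\to b\sinh t$.

Give the shell that crosses the horizon at time $t$ the conserved
entropy $1/T(t)$ per unit mass, and extend this smoothly and
positively to the other shells. Then (\ref{gauss}) is an equality,
with $\Phi=\mu M'/2GR'$. Using (\ref{TH}) we conclude that, uniformly
on $[t_1,t_2]$ as $\mu\to0$,
\begin{equation}\label{lim}
2\pi T_H\to\coth t,\qquad
\frac{G\dot S_H}{2\pi\mu}\to b\sinh t,\qquad
\frac{G\dot S}{2\pi\mu}\to\left(b+\frac{\dot b}{2\pi T}\right)\sinh t .
\end{equation}
In particular $e^K\to\sinh t/\sinh t_1$. In each part below we choose
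$b$ first and then take $\mu$ small.

(i) Choose $b=e^{-q(t-t_1)}$ with $q>2\pi T_0$. The last limit in
(\ref{lim}) is strictly negative.

(ii) By (\ref{lim}) and (\ref{tau}),
\begin{align*}
\frac{S(t_1)-S(t_2)}{\dot S_H(t_1)}&\to\frac1{\sinh t_1}
\int_{t_1}^{t_2}\left(\frac{-\dot b}{2\pi T}-b\right)\sinh t\,dt,\\
\tau_*(t_1)&\to\frac1{\sinh t_1}\max_{t_1\le t'\le t_2}
\left[\frac{\sinh t'}{2\pi T(t')}-\int_{t_1}^{t'}\sinh t\,dt\right].
\end{align*}
Let $b$ approach the step function that falls from $1$ to $0$ at the
maximizing $t'$. The first limit then tends to the second.

(iii) Use the model of (i). Then $B_0=[t_1,t_2)$, so the left side of
(\ref{dur}) is $2\pi T_0(t_2-t_1)$. The right side tends to
$q(t_2-t_1)$, and $q$ can be arbitrarily close to $2\pi T_0$.

For (\ref{scr}) take $t_2>t_1+1$ and $\epsilon=S(t_2-1)-S(t_2)$. Then
$B_\epsilon=[t_1,t_2-1)$, and the left side is $2\pi T_0(t_2-t_1-1)$.
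As $q>\coth t_1$, the function $b\sinh t$ decreases, and (\ref{lim})
gives $\lim\epsilon/[\tau\dot S_H(t_2)]\ge q-2\pi T_0$. The limit of
the right side is therefore at most
$q(t_2-t_1)+|\ln(q-2\pi T_0)|$. Letting $t_2\to\infty$ and then
$q\to2\pi T_0$ completes the proof. $\square$\\

The limit of $\tau_*(t_1)$ in (ii) also singles out a temperature. For
constant $T$ it stays bounded as $t_2\to\infty$ if and only if
$T\ge1/2\pi\ell$, the Gibbons-Hawking value. For colder matter, no
constant multiple of $\dot S_H(t_1)$ bounds the loss of entropy over
all intervals.

In the examples of (i) the expansion rates are arbitrarily close to
those of de Sitter space, while $T_0$ is arbitrarily large. A
temperature far above the expansion rate is thus not enough for the
pointwise law. These examples violate the gradient condition of [7].
They concern the entropy of a classical fluid, and do not contradict
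the quantum result [8].

We have assumed a smooth horizon and the null energy condition. It
remains to find the optimal bounds for horizons with creases and
caustics, and to decide whether an analogue of (\ref{scr}) holds for
quantum matter with negative energy flux.\\

{\bf REFERENCES}\\

\noindent
$[1]$ J. D. Bekenstein, {\it Phys. Rev. D} {\bf 9} 3292 (1974);
S. W. Hawking, {\it Commun. Math. Phys.} {\bf 43} 199 (1975);
G. W. Gibbons and S. W. Hawking, {\it Phys. Rev. D} {\bf 15} 2738
(1977).\\
$[2]$ P. C. W. Davies, {\it Class. Quantum Grav.} {\bf 5} 1349 (1988);
K. Maeda, T. Koike, M. Narita and A. Ishibashi, {\it Phys. Rev. D}
{\bf 57} 3503 (1998).\\
$[3]$ T. M. Davis, P. C. W. Davies and C. H. Lineweaver,
astro-ph/0305121; B. Wang, Y. Gong and E. Abdalla, {\it Phys. Rev. D}
{\bf 74} 083520 (2006).\\
$[4]$ S. Chakraborty, N. Mazumder and R. Biswas, arXiv:1006.2519.\\
$[5]$ {\it Thermodynamics in Quasi-Spherical Szekeres Space-Time},
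arXiv:1007.4612; {\it Thermodynamics of the inhomogeneous perfect
fluid LTB model: Modified Bekenstein-Hawking system}, arXiv:1212.5993;
{\it Thermodynamics and Lemaitre-Tolman-Bondi void models},
arXiv:1406.0563.\\
$[6]$ S. Chakraborty and S. Saha, arXiv:1312.2860.\\
$[7]$ E. E. Flanagan, D. Marolf and R. M. Wald, {\it Phys. Rev. D}
{\bf 62} 084035 (2000); R. Bousso, E. E. Flanagan and D. Marolf,
{\it Phys. Rev. D} {\bf 68} 064001 (2003); A. Strominger and
D. M. Thompson, {\it Phys. Rev. D} {\bf 70} 044007 (2004).\\
$[8]$ A. C. Wall, {\it Phys. Rev. D} {\bf 85} 104049 (2012).\\
$[9]$ S. Hollands, R. M. Wald and V. G. Zhang, arXiv:2402.00818;
A. Rignon-Bret, arXiv:2303.07262; {\it The entropy of dynamical de
Sitter horizons}, arXiv:2503.16138.\\
$[10]$ L. Ciambelli, L. Freidel and R. G. Leigh, arXiv:2309.03932.\\
$[11]$ V. R. Shajiee, M. M. Sheikh-Jabbari and V. Taghiloo,
arXiv:2607.14289 and arXiv:2611.21730; {\it Dynamical black hole
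entropy in Einstein gravity}, arXiv:2612.43426.\\
$[12]$ A. Ashtekar, D. E. Paraizo and J. Shu, arXiv:2604.00170.\\
$[13]$ T. Damour, Th\`ese de doctorat d'\'Etat, Universit\'e Paris VI
(1979); see also R. H. Price and K. S. Thorne, {\it Phys. Rev. D}
{\bf 33} 915 (1986).\\
$[14]$ F. Riesz, {\it J. London Math. Soc.} {\bf 7} 10 (1932).\\
$[15]$ Y. Sekino and L. Susskind, {\it JHEP} {\bf 10} 065 (2008).

\end{document}
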